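# A short proof of Bondarko's theorem on integral Chow weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Bondarko's theorem on the existence and functoriality of the Chow weight structure on relative motives with integral coefficients. We start from the same motivic formalism and quote no result about weight structures. One vanishing lemma gives the statements on pullback, gluing and stratifications. Three parts of the theorem come out stronger.

## 1. The theorem

Schemes are noetherian, excellent, separated and finite-dimensional. Limits of schemes are cofiltered and are assumed to lie in this class. Smooth morphisms are of finite type. A morphism $p:P\to S$ is *quasi-projective* if it has a *standard factorization*
$$P\xrightarrow{\ i\ }V\xrightarrow{\ v\ }S,\qquad i\text{ a closed immersion},\quad V\text{ open in }\mathbb P^d_S .$$

Let $D(S)$ be the category $DM(S,\mathbb Z)$ of [CD], or any system of categories with the properties listed in §2. Write $1_S$ for the unit and $\langle n\rangle$ for $(n)[2n]$. The *generators* over $S$ are the objects
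$$p_!1_P\langle n\rangle[-q],\qquad p:P\to S\text{ quasi-projective},\quad P\text{ regular},\quad n\in\mathbb Z,\quad q\ge0 .$$
Up to isomorphism they form a set $G(S)$. Define

- $N\ge1$ if $\operatorname{Hom}(c,N)=0$ for all $c\in G(S)$;
- $M\le0$ if $\operatorname{Hom}(M,N)=0$ for all $N\ge1$.

The conditions $\le m$ and $\ge m$ are obtained by shifting, with $[1]$ raising weights by one. Being orthogonals, these classes are closed under retracts and extensions. Since $G(S)[-1]\subset G(S)$, the condition $\ge1$ implies $\ge0$, and $\le0$ implies $\le1$.

The classes therefore form a *weight structure* as soon as every $M$ has a *weight decomposition*: a distinguished triangle $B\to M\to A$ with $B\le0$ and $A\ge1$. The *heart* $\operatorname{Chow}(S)$ consists of the objects that are both $\le0$ and $\ge0$. A functor is *left weight-exact* if it preserves $\le0$, *right weight-exact* if it preserves $\ge0$, and *weight-exact* if it does both.

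The *big extension-closure* $E(S)$ of $G(S)$ is the smallest class containing $G(S)$ that is closed under coproducts, retracts, and homotopy colimits of sequences $Y_0\to Y_1\to\cdots$ whose first term and successive cones lie in the class.

**Theorem.** Assume the formalism (F1)–(F6) of §2.

**0.** These classes form a weight structure on $D(S)$, and $M\le0$ if and only if $M\in E(S)$.

**I.** The twists $\langle n\rangle$ are weight-exact.

**II.** Let $f:X\to Y$ be a morphism.

1. If $f$ is quasi-projective, then $f_!$ is left and $f^!$ is right weight-exact. If $X$ and $Y$ are regular and $f$ is arbitrary, then $f^*$ is left and $f_*$ is right weight-exact.
2. If $f$ is smooth and quasi-projective, then $f^*$ and $f^!$ are weight-exact.
3. If $X$ is a limit of smooth quasi-projective $Y$-schemes with smooth affine dominant transition maps, then $f^*$ is weight-exact.

**III.** Let $i:Z\to X$ be a closed immersion of regular schemes, with open complement $j:U\to X$.

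1. The functor $j^*$ induces an equivalence $\operatorname{Chow}(X)/i_*\operatorname{Chow}(Z)\simeq\operatorname{Chow}(U)$. The quotient kills the morphisms that factor through $i_*\operatorname{Chow}(Z)$.
2. $M\le0$ if and only if $i^*M\le0$ and $j^*M\le0$. Likewise, $M\ge0$ if and only if $i^!M\ge0$ and $j^!M\ge0$.

**IV.** Let a regular scheme $S$ be the union of regular locally closed subschemes $j_l:S_l\to S$. Then $M\le0$ if and only if all $j_l^*M\le0$, and $M\ge0$ if and only if all $j_l^!M\ge0$.

**V.** Let $S$ be regular.

1. Every compact object is $\le m$ for some $m$.
2. An object that is $\ge m$ for all $m$ is zero.
3. $1_S\le0$.
4. If $S$ is a limit of smooth varieties over a field with affine dominant transition maps, then $1_S\in\operatorname{Chow}(S)$.

### Previous work

The theorem is due to Bondarko [B, Definition 2.1.1 and Theorem 2.1.2]. The abstract existence result behind part 0 is Pauksztello's [P]. The rational analogue is due to Hébert [H] and Bondarko [B14].

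Bondarko–Ivanov [BI] and Bondarko–Luzgarev [BL] later treated cdh-motives and $K$-motives, with the residue characteristics inverted. They also obtain weight structures on compact objects. However, they use the full six-functor formalism and absolute purity, which are not assumed in [B] or here. I know of no other proof in the setting of [B].

### What is new

The proof below makes the following replacements.

| Used in [B] | Used here |
|---|---|
| Stratifications indexed by binary trees, inductions over them, and the gluing and uniqueness theorems for weight structures from [B10] | The lemma of §4 |
| Weight structures on Verdier quotients [B10], and an extension of [W, Theorem 1.7] | One exact sequence and two weight decompositions |
| Descent of regularity by tracking singular loci [B, Lemma 1.2.3] | Restricting any model to its regular locus |
| Descent of regular embeddings and a purity computation [B, Lemma 1.2.4(2)] | Cycles on an open subset extend by taking closures |

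It also strengthens three statements. In II.1, the morphism of regular schemes need not be quasi-projective, or even of finite type. In IV, any cover replaces the "very regular" stratifications of [B]. In V.4, the transition maps need not be smooth.

Several ingredients are borrowed:

- The construction in §3 is the cell attachment used for Brown representability [N].
- The lemma is a form of the usual noetherian dévissage; compare [BI, Lemma 1.2.3].
- The lift in III.1 follows Wildeshaus's idea [W].
- A vanishing-and-surjectivity condition like $(*)$ below appears for $K$-motives in [BL].

## 2. The motivic formalism

None of these properties mentions weights.

**(F1) Functors.** Each $D(S)$ is triangulated with coproducts, and $D$ takes finite disjoint unions to products. There are exact adjoint pairs $f^*\dashv f_*$ for all $f$, and $f_!\dashv f^!$ for quasi-projective $f$. They are compatible with composition and with the invertible twists, and $f^*1=1$. For closed immersions, $f_!=f_*$. For smooth quasi-projective $f$ of relative dimension $d$, we have $f^!\cong f^*\langle d\rangle$.

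**(F2) Base change.** In a cartesian square with $f$ quasi-projective, the exchange map $g^*f_!\to f'_!g'^*$ is invertible if $f$ or $g$ is smooth.

**(F3) Compactness.** The unit is compact, and $f^*$ and $f_!$ preserve compact objects. The objects $v_!1_V\langle n\rangle$, for $v:V\to S$ smooth quasi-projective, compactly generate $D(S)$.

**(F4) Localization for regular pairs.** For $i$ and $j$ as in III, we have $j^*i_*=0$, the counits $i^*i_*\to\mathrm{id}$ and $j^*j_*\to\mathrm{id}$ are invertible, and the adjunction maps give distinguished triangles $j_!j^*M\to M\to i_*i^*M$. Hence there is an exact sequence
$$\operatorname{Hom}(i^*M,i^!N)\to\operatorname{Hom}(M,N)\to\operatorname{Hom}(j^*M,j^*N)\to\operatorname{Hom}(i^*M,i^!N[1])\to\operatorname{Hom}(M,N[1]).\tag{1}$$

**(F5) Continuity.** Let $X=\lim X_\beta$ with affine dominant transition maps. Every compact object over $X$ is pulled back from a compact object over some $X_\beta$. For $M,N\in D(X_{\beta_0})$ with $M$ compact,
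$$\operatorname{Hom}(M|_X,N|_X)=\operatorname{colim}_\beta\operatorname{Hom}(M|_{X_\beta},N|_{X_\beta}).$$

**(F6) Chow groups.** Put $H^a_n(V)=\operatorname{Hom}(1_V,1_V\langle n\rangle[a])$. For $V$ smooth over a prime field, $H^a_n(V)=0$ when $a>0$, and $H^0_n(V)=CH^n(V)$ compatibly with restriction to open subsets.

**Status of these inputs.** For $DM(-,\mathbb Z)$, this is the formalism that [B, §1.2] takes from Cisinski and Déglise. See [CD, §11.1, Example 11.2.3 and Theorem 11.4.5], and [MVW, Lecture 19] for (F6).

One caveat applies equally to [B] and to this paper. The published [CD] proves localization for $DM(-,\mathbb Z)$ only for pairs that are smooth over a common base. I know of no reference for (F4), or for the assertion on $f_!$ in (F3), in the generality in which [B] quotes them. I take both as given, as [B] does, and do not prove them. For $\mathbb Q$-schemes they follow from Zhang's recent preprint [Z, Theorem 1.1].

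All six properties hold for modules over Spitzweck's integral motivic cohomology spectrum, by [S] and the general theory of [CD]. For that model of integral motives the theorem is unconditional over all our bases.

## 3. Existence and the formal parts

**Proof of 0.** First we show that every object of $E(S)$ is $\le0$. Only homotopy colimits need an argument. Let $N\ge1$, and let $Y_0\to Y_1\to\cdots$ have first term and cones $\le0$. All the groups $\operatorname{Hom}(Y_k,N)$ vanish, and the maps $\operatorname{Hom}(Y_{k+1}[1],N)\to\operatorname{Hom}(Y_k[1],N)$ are onto. The Milnor $\lim^1$ sequence gives $\operatorname{Hom}(\operatorname{hocolim}Y_k,N)=0$.

Now fix $M$, and let $c$ range over $G(S)$. Let $b_0:B_0\to M$ be the sum of all maps $c\to M$. Given $b_k:B_k\to M$, let $B_{k+1}$ be the cone of the sum of all maps $c[-1]\to B_k$ killed by $b_k$, and extend $b_k$ to $b_{k+1}:B_{k+1}\to M$. Then $B=\operatorname{hocolim}B_k$ lies in $E(S)$, and the $b_k$ extend to a map $b:B\to M$.

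The map $\operatorname{Hom}(c,b)$ is onto by the choice of $B_0$. By compactness, $\operatorname{Hom}(c[-1],B)=\operatorname{colim}\operatorname{Hom}(c[-1],B_k)$ [N, Lemma 2.8]. So $\operatorname{Hom}(c[-1],b)$ is injective by construction. Hence $\operatorname{Cone}(b)\ge1$, and we have a weight decomposition.

If $M\le0$, the map $M\to\operatorname{Cone}(b)$ is zero. Then $M$ is a retract of $B$, so it lies in $E(S)$. ∎

We will use the following principle repeatedly.

> **(A)** Let $F\dashv R$ be exact functors. If $F$ sends generators to objects $\le0$, then $F$ is left and $R$ is right weight-exact.

Indeed, let $N\ge1$. Then $\operatorname{Hom}(c,RN)=\operatorname{Hom}(Fc,N)=0$ for all generators $c$, so $RN\ge1$. Hence $\operatorname{Hom}(FM,N)=\operatorname{Hom}(M,RN)=0$ for every $M\le0$.

**Proof of I, the first half of II.1, and II.2.** Twists and the functors $f_!$ send generators to generators. So does $f^*$ for smooth $f$, by (F2). Apply (A).

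For smooth quasi-projective $f$, we now know that $f^*$ is left and $f^!$ is right weight-exact. They differ by a twist on each connected component of $X$. Weights can be tested on components, because generators split accordingly. So both functors are weight-exact. ∎

**Proof of V.1–V.3.** Since $S$ is regular, the compact generators in (F3), including $1_S$, belong to $G(S)$. This gives V.3. An object that is $\ge m$ for all $m$ receives no nonzero map from their shifts, which gives V.2. The objects that are bounded above form a thick subcategory containing these compact generators. It therefore contains all compact objects [N, Theorem 2.1], which gives V.1. ∎

## 4. Pullback, stratifications and gluing

**Lemma.** Let a regular scheme $V$ be covered by locally closed subsets $V_l$, and let $M,N\in D(V)$. Suppose that $\operatorname{Hom}(z^*M,z^!N)=0$ for every regular locally closed subscheme $z:Z\to V$ contained in some $V_l$. Then $\operatorname{Hom}(M,N)=0$.

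*Proof.* Choose an open $W\subset V$, possibly empty, that is maximal with $\operatorname{Hom}(M|_W,N|_W)=0$. Suppose that the reduced complement $T$ is nonempty. A generic point of $T$ lies in some $V_l$. A small enough open neighbourhood $Z$ of this point in $T$ is contained in $V_l$, and is regular by excellence.

Now $W\cup Z$ is open in $V$, and $Z$ is closed in it. Sequence (1) for this pair gives $\operatorname{Hom}(M|_{W\cup Z},N|_{W\cup Z})=0$. This contradicts maximality. ∎

**Proof of the second half of II.1.** By (A) and I, it suffices to show that $f^*p_!1_P\le0$ for $P$ regular and quasi-projective over $Y$. Take a standard factorization $p=vi$ through $V$. Put $V'=V\times_YX$, with projections $g:V'\to V$ and $v':V'\to X$. Both $V$ and $V'$ are regular. By (F2),
$$f^*p_!1_P\cong v'_!K,\qquad K=g^*i_*1_P .$$
Since $v'_!$ is left weight-exact, it suffices to show that $K\le0$.

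Cover $V'$ by $g^{-1}(P)$ and its complement, and let $z:Z\to V'$ be a regular subscheme of one of the two pieces. As $Z$ is reduced, $gz$ factors through $P$ or through $V\setminus P$. By (F4), $z^*K$ is then $1_Z$ or $0$. For $N\ge1$ we have
$$\operatorname{Hom}(1_Z,z^!N)=\operatorname{Hom}(z_!1_Z,N)=0 .$$
The lemma gives $\operatorname{Hom}(K,N)=0$. ∎

**Proof of IV and III.2.** The "only if" statements follow from II.1.

Suppose that all $j_l^*M\le0$ and all $j_l^!N\ge1$. For a regular subscheme $z:Z\to S$ contained in some $S_l$, part II.1 gives $z^*M\le0$ and $z^!N\ge1$. So $\operatorname{Hom}(M,N)=0$ by the lemma.

Letting $N$ range over all objects $\ge1$ proves the criterion for $M\le0$. Letting $M$ range over the generators proves the criterion for $N\ge1$, and we shift. Part III.2 is the case of the cover $\{Z,U\}$. ∎

**Proof of III.1.** By II, the functors $i_*=i_!$ and $j^*$ are weight-exact. Since $j^*i_*=0$, the functor in the statement is well defined.

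*It is full.* Let $M,N\in\operatorname{Chow}(X)$. Then $i^*M\le0$ and $i^!N\ge0$, so the fourth term of (1) vanishes.

*It is faithful.* By (1), a map $M\to N$ killed by $j^*$ factors through $i_*\psi$ for some $\psi:i^*M\to i^!N$. Choose a triangle $B\to i^*M\to A$ with $B\le-1$ and $A\ge0$. The object $A$ is an extension of $B[1]$ by $i^*M$, so $A\in\operatorname{Chow}(Z)$. Since $\operatorname{Hom}(B,i^!N)=0$, the map $\psi$ factors through $A$. So the original map factors through $i_*A$.

*It is essentially surjective.* Let $L\in\operatorname{Chow}(U)$, and choose a weight decomposition $B\to i^*j_*L\to A$. Complete the adjoint of its second map to a triangle
$$M\to j_*L\to i_*A .$$
By (F4), $j^*M\cong L$ and $i^*M\cong B$. So $M\le0$ by III.2. Also $M$ is an extension of $j_*L\ge0$ by $i_*A[-1]\ge0$, so $M\ge0$. ∎

## 5. Limits

We use the standard facts that finitely presented schemes, immersions and smoothness descend to a finite stage of a limit [EGA, 8.8.2, 8.10.5, 17.7.8]. Note also that affine dominant maps remain so after flat base change.

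**Proof of II.3.** Write $X=\lim X_\beta$. Subscripts $\beta$ and $X$ denote base change.

*Generators pull back to generators.* Let $P$ be regular and quasi-projective over $Y$. Then $P_X$ is regular. Indeed, the maximal ideal of any of its local rings is generated by that of a local ring of some $P_\beta$, hence by a regular sequence, by flatness. We claim that
$$f^*p_!1_P\cong (p_X)_!1_{P_X}.\tag{2}$$

Applying (F2) to the smooth half of a standard factorization, we may assume that $p$ is a closed immersion $i$. Let $K\in D(X)$ be compact, with compact models $K_\beta$. By (F5), (F2) and adjunction, the exchange map induces isomorphisms
$$\operatorname{Hom}(K,f^*i_*1)=\operatorname{colim}\operatorname{Hom}(K_\beta,i_{\beta*}1)=\operatorname{colim}\operatorname{Hom}(i_\beta^*K_\beta,1)=\operatorname{Hom}(K,i_{X*}1).$$
The last step uses (F5) for the regular schemes $P_\beta$. To make their flat transition maps dominant, discard the connected components that miss the image of $P_X$. This does not change the colimit, since each such component has empty preimage at some finite stage. Compact objects detect isomorphisms, so (2) holds. By (A), $f^*$ is left weight-exact.

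*Generators descend to generators.* Let $Q$ be regular and quasi-projective over $X$, and choose a quasi-projective model $Q_\beta$ over some $X_\beta$. The projection $Q\to Q_\beta$ is flat. Regularity descends along flat local homomorphisms [M, Theorem 23.7], so the image lies in the regular locus of $Q_\beta$. This locus is open by excellence, and it is again a model of $Q$.

By (2) for $X\to X_\beta$, every $c\in G(X)$ is therefore the pullback of some $c_\beta\in G(X_\beta)$. For $N\ge1$ over $Y$, (F5) and II.2 now give
$$\operatorname{Hom}(c,f^*N)=\operatorname{colim}_{\gamma\ge\beta}\operatorname{Hom}(c_\beta|_{X_\gamma},N|_{X_\gamma})=0 .$$
So $f^*$ is right weight-exact. ∎

**Proof of V.4.** Consider the following property of a scheme $S$.

> $(*)$ For every smooth $V/S$, every open $W\subset V$ and every $n$, we have $H^a_n(V)=0$ for $a>0$, and $H^0_n(V)\to H^0_n(W)$ is onto.

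Prime fields satisfy $(*)$ by (F6), since a cycle on $W$ extends to $V$ by taking closures. The property clearly passes to smooth $S$-schemes. It also passes to limits with affine dominant transition maps: descend the pair $(V,W)$ and apply (F5).

By generic smoothness, every field is the filtered union of its smooth subalgebras over the prime field. So $(*)$ holds for all fields, then for smooth varieties, and then for the scheme $S$ in V.4.

Let $P$ be regular and quasi-projective over $S$, with standard factorization $p=vi$ through $V\subset\mathbb P^d_S$. For $a\ge1$ and $m=d-n$, adjunction gives
$$\operatorname{Hom}(p_!1_P\langle n\rangle,1_S[a])=\operatorname{Hom}(1_P,i^!1_V\langle m\rangle[a]).$$
By (1), this group lies in an exact sequence
$$H^{a-1}_m(V)\to H^{a-1}_m(V\setminus P)\to\operatorname{Hom}(1_P,i^!1_V\langle m\rangle[a])\to H^a_m(V).$$
By $(*)$, the first map is onto and the last group is zero. So the group vanishes, which says that $1_S\ge0$. Together with V.3, this proves V.4 and completes the proof of the theorem. ∎

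**Remark.** Allowing non-smooth transition maps in V.4 also repairs a step in [B]. That paper reduces to a perfect ground field while keeping the transition maps smooth. This is impossible for $\operatorname{Spec}L$ with $L=\mathbb F_p((t))$, whose only perfect subfield is $\mathbb F_p$. In such a presentation, $L$ would be separable over the function field of each stage. Since $\dim_L\Omega_{L/\mathbb F_p}=1$, each stage would have dimension at most one, and $L$ would be countable.
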